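\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Regret-Minimizing Bayesian Persuasion\\ with Partial Ordinal Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study persuasion of a binary-action Receiver whose utility is unknown to Sender. Babichenko, Talgam-Cohen, Xu and Zabarnyi proved that a Sender who knows Receiver's complete ranking of the states can guarantee regret $1/e$. We extend their theorem to every partial ranking.

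\medskip

The answer is governed by the largest number $d$ of states that are incomparable to a single state. For every partial order, the optimal regret under the worst prior lies between $1-\frac{1}{d+1}$ and $1-\frac{1-1/e}{d+1}$. Both constants are optimal, and the case $d=0$ is the $1/e$ guarantee. For large $d$, we show that the regret of every partial order equals $\frac{d}{d+1}$ up to an additive $d^{-\Omega(d)}$. This error term cannot be removed: its largest value is $d^{-\Theta(d)}$. Finally, we prove the conjecture of the same authors that, for states with a fixed number $k$ of attributes, positively correlated priors keep the regret bounded away from $1$. The worst-case regret in this setting is $1-2^{-\Theta(k)}$.
\end{abstract}

\section{Introduction}

\paragraph{Persuasion with an unknown utility.}
In Bayesian persuasion~\cite{KG11}, an informed \emph{Sender} commits to a policy of revealing information about a \emph{state of nature} in order to influence a \emph{Receiver}. A basic example is a seller who wants a buyer to adopt a product. The optimal policy depends on the buyer's utility, which the seller rarely knows. Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ} therefore evaluate a policy by its \emph{regret}: the largest loss in adoption probability, over all possible utilities, relative to a Sender who knows the utility.

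\paragraph{Ordinal knowledge.}
The main positive result of~\cite{BTXZ} concerns a Sender who knows how Receiver ranks the $n$ states. She can guarantee regret $1/e$ under every prior, and this is tight unless the best state has probability above $1/e$ (Theorem~3.6 there). Without any such knowledge, the regret lies between $1-2/\sqrt n$ and $1-1/(4n^2)$ (Theorem~3.5 there).

\paragraph{Partial ordinal knowledge.}
A complete ranking is a strong requirement. A seller may know that a buyer prefers a faster laptop and a lighter one, without knowing how he trades speed against weight. Such knowledge is a \emph{partial order} on the states. The only intermediate case treated in~\cite{BTXZ} is the coordinatewise order on $k$ attributes. There the regret is at most $1-2^{-k}$ for product priors, and a similar guarantee is conjectured for positively correlated priors. We ask two questions. \emph{(a)~What replaces $1/e$ for a general partial order? (b)~Does positive correlation suffice for a guarantee that depends only on $k$, and what is the right dependence?}

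\subsection{Our Results}

\paragraph{Results for general partial orders.}
Let $\reg(P)$ be the best regret that can be guaranteed under every prior when Sender knows the partial order $P$. Let $d$ be the largest number of states that are incomparable to a single state. Theorem~\ref{thm:all} states that
\[
1-\frac{1}{d+1}\;\le\;\reg(P)\;\le\;1-\frac{1-1/e}{d+1}
\]
for every $P$. In particular, a family of partial orders has regret bounded away from $1$ if and only if $d$ is bounded on it. Bounded width does not suffice: one state of unknown rank already forces regret $1-1/n$ (Corollary~\ref{cor:examples}).

Theorem~\ref{thm:sharp} determines the regret much more precisely. For every partial order with large $d$,
\[
\frac{d}{d+1}\;\le\;\reg(P)\;\le\;\frac{d}{d+1}+d^{-d/40}.
\]
One might therefore expect the exact formula $\reg(P)=d/(d+1)$. The same theorem refutes it for every $d\ge3$, by an example whose excess is at least $(10d)^{-2d-2}$.

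\paragraph{Further results.}
Theorem~\ref{thm:md} answers question~(b). The regret is at most $1-2^{-k}$ for affiliated priors, and at most $1-2^{-6k-1}$ for the wider class of associated priors. The exponential dependence is unavoidable, even for independent uniform binary attributes.

\subsection{Techniques and Organization}

With a complete ranking, Sender pools all states above a random threshold~\cite{BTXZ}. We replace the threshold by a \emph{pivot}, found using Dilworth's theorem. One signal pools the states above the pivot, and each of the at most $d$ states incomparable to it receives a signal of its own. We equalize the probabilities of these signals in the spirit of Walker's alias method~\cite{Walker77}. The randomization of the threshold, the pairing of unlikely states with likely ones, and the use of very good and very bad states in lower bounds all come from~\cite{BTXZ}. For question~(b) we use correlation inequalities and an elementary form of the container method~\cite{BMS15,ST15}.

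Section~\ref{sec:setting} describes the model. Section~\ref{sec:results} states the results, proves Theorem~\ref{thm:all}, and outlines the other proofs, which are given in full in the appendices. Section~\ref{sec:future} lists open problems.

\subsection{Additional Related Work}

An unknown Receiver's utility has also been studied through online learning~\cite{CCMG20} and under the maxmin criterion~\cite{SG}. Gradwohl, Hu and Smorodinsky~\cite{GHS26} consider both maxmin and regret when the uncertainty is infinitesimal. Agrawal, Feng and Tang~\cite{AFT26} analyze quantile partitions as robust policies of quality disclosure. Bergemann, Gan and Li~\cite{BGL} minimize the regret of a Receiver who is uncertain about Sender. We are not aware of published bounds for partial orders in the present model beyond those of~\cite{BTXZ}.

\section{Our Setting}
\label{sec:setting}

\paragraph{States and ordinal knowledge.}
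Let $P=(\Omega,\preceq)$ be a partial order on $n$ states, and let $\mu$ be a commonly known prior with full support. We write $\up i=\{j:j\succeq i\}$ and $\down i=\{j:j\preceq i\}$. The \emph{incomparability degree} of $P$ is
\[
d=d(P):=\max_{i\in\Omega}\,\bigl|\Omega\setminus(\up i\cup\down i)\bigr|.
\]
The \emph{width} $w$ is the size of a largest antichain, so $w\le d+1$. By Dilworth's theorem~\cite{Dilworth50}, a finite partial order of width $w$ can be partitioned into $w$ chains. Throughout, $g:=1/(d+1)$.

\paragraph{Utilities and adoption.}
Receiver gets $0$ if he rejects and $u(i)$ if he adopts in state $i$. Sender knows only that $u$ is \emph{monotonic}: $i\preceq j$ implies $u(i)\le u(j)$. For a measure $\nu$, we denote its mass by $|\nu|$, its restriction to $S$ by $\nu|_S$, and $\int u\,d\nu$ by $\nu(u)$. We abbreviate
\[
a(S):=\int_S u\,d\mu,\qquad a_i:=\mu_i u(i),\qquad x^{\pm}:=\max\{\pm x,0\}.
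\]
A \emph{signaling scheme} is a distribution $\pi$ over posteriors $p\in\Delta(\Omega)$ with mean $\mu$. Receiver adopts at $p$ if $p(u)\ge0$. Let $\val(\pi,u)$ be the adoption probability, and let $\opt(u):=\max_\pi\val(\pi,u)$.

We describe a \emph{signal} by a measure $\nu$: it is sent with probability $|\nu|$ and induces the posterior $\nu/|\nu|$. It is \emph{accepted} if $\nu(u)\ge0$. Any family of signals whose sum is at most $\mu$ extends to a scheme, by adding the remainder as one more signal.

\subsection{The Knapsack}

Replace each state $i$ by a copy of the interval $[0,\mu_i)$, whose elements we call \emph{points}. Points of the same state are ordered as real numbers, and points of different states are ordered by $P$. We identify a state with its interval and $\mu$ with length, and we ignore null sets. Given a chain, the \emph{position} of one of its points is the mass of the part of the chain below it.

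\begin{fact}
\label{fact:knapsack}
Let $u$ be monotonic and $\epsilon:=1-\opt(u)$. There is an upward closed set $K$ of points, the \emph{knapsack}, with $\mu(K)=1-\epsilon$ and $a(K)\ge0$. It contains all states of non-negative utility, and all points that have mass at least $\epsilon$ below them.
\end{fact}

\begin{proof}
Merging accepted signals shows that $\opt(u)=\max\{|\nu|:0\le\nu\le\mu,\ \nu(u)\ge0\}$. This fractional knapsack problem is solved by taking points in decreasing order of utility (see~\cite{RSV17,BTXZ}). Breaking ties along a linear extension makes the solution upward closed. Everything below a point outside $K$ is then outside $K$, and so has mass at most $\epsilon$. Equality holds for at most one point of each state.
\end{proof}

The symbols $K$ and $\epsilon$ keep this meaning from now on.

\subsection{Robust Approach}

\begin{definition}
The regret of a scheme $\pi$ is $\sup_u\{\opt(u)-\val(\pi,u)\}$, over all monotonic $u$. Its infimum over $\pi$ is $\reg(P,\mu)$, and $\reg(P):=\sup_\mu\reg(P,\mu)$.
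\end{definition}

Thus $\pi$ has regret at most $1-\gamma$ exactly when $\val(\pi,u)\ge\gamma-\epsilon$ for all monotonic $u$. Only utilities with $\epsilon<\gamma$ need to be checked.

\paragraph{Forbidden states.}
In lower bounds, Adversary may \emph{forbid} a downward closed set of states by giving them utility $-\infty$. To justify this, fix $\pi$, give these states utility $-M$, and let $M\to\infty$. The adoption probability converges to the probability that $p$ avoids the forbidden states and has $p(u)\ge0$. Meanwhile, $\opt$ remains at least $\mu(S)$ for every set $S$ of allowed states with $a(S)\ge0$.

\section{Regret Minimization}
\label{sec:results}

\subsection{Partially Ordered States}

\begin{theorem}
\label{thm:all}
For every partial order $P$ with incomparability degree $d$ and width $w$,
\[
1-\frac1{d+1}\;\le\;\reg(P)\;\le\;1-\frac{1-e^{-w/(d+1)}}{w}\;\le\;1-\frac{1-1/e}{d+1}.
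\]
\end{theorem}

The constant $1-1/e$ is optimal because a chain of at least two states has regret $1/e$~\cite{BTXZ}. The constant $1$ on the left is optimal by Theorem~\ref{thm:sharp}.

We first set up the construction behind the upper bound. Fix a point $h$, the \emph{pivot}. The points split into $U:=\{x:x\succeq h\}$, $L:=\{x:x\prec h\}$, and a set $I$ of at most $d$ whole states. Given $0<\gamma\le\mu(U)$, call $i\in I$ \emph{heavy} if $\mu_i\ge\gamma$, and \emph{light} otherwise. Let $B_i$ be the lowest part of state $i$ of mass $\min\{\mu_i,\gamma\}$. Let $V$ be the union of $L$ and the heavy states, and let
\[
\nu_0:=\frac{\gamma}{\mu(U)}\,\mu|_U .
\]

\begin{lemma}
\label{lem:pivot}
Suppose that $U\subseteq K$, and that Receiver rejects $\nu_0$ and $\mu|_{B_i}$ for every heavy $i$. Put $\Sigma:=\sum_{i\text{ light}}a_i^+$. Then, for every $S\subseteq K\cap V$ and $\lambda\in[0,1)$,
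\[
-\Sigma<\lambda a(U)+a(S)\le0 .
\]
In particular, $\Sigma>0$. Moreover, $\sum_{i\text{ light}}\int_{K\cap i}u^-\,d\mu\le\Sigma$.
\end{lemma}

\begin{proof}
Since $a(U)<0$, we have $u(h)<0$. Hence $u<0$ on $L$, and so on all of $V$. Both claims now follow from
\[
0\le a(K)=a(U)+a(K\cap V)-\sum_{i\text{ light}}\int_{K\cap i}u^-\,d\mu+\Sigma. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We start with the upper bound. Fix $t\in(0,1/w)$ and put $\gamma:=(1-wt)/(d+1)$. We construct a scheme $\pi_t$ with $\val(\pi_t,u)\ge\gamma$ whenever $\epsilon\le t$.

Partition $P$ into $w$ chains, and call a point \emph{safe} if its position in its chain is at least $t$. The safe points have mass at least $1-wt=(d+1)\gamma$. Some chain has mass at least $1/w\ge t+\gamma$. Take its point at position $t$ as the pivot. Then $U$ is safe and $\mu(U)\ge\gamma$.

Let $S$ be the set of safe points outside $U\cup\bigcup_{i\in I}B_i$, so that $S\subseteq V$. The \emph{filler} $F:=\mu|_U-\nu_0+\mu|_S$ satisfies
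\[
|F|\ge d\gamma-\sum_{i\in I}\mu(B_i)\ge\sum_{i\in I}\bigl(\gamma-\mu(B_i)\bigr).
\]
Hence there are $c_i\ge0$ with $\sum_i c_i\le1$ such that each $\nu_i:=\mu|_{B_i}+c_iF$, $i\in I$, has mass $\gamma$. The scheme $\pi_t$ uses these signals and $\nu_0$.

Suppose that $\epsilon\le t$ and that all these signals are rejected. Safe points lie in $K$, so Lemma~\ref{lem:pivot} gives $0\le-F(u)<\Sigma$. Rejection of $\nu_i$ gives $a_i^+\le-c_iF(u)$ for every light $i$. Summing yields $\Sigma\le-F(u)$, a contradiction.

Now let $t^*:=(1-e^{-w/(d+1)})/w$. The function $(d+1)/(1-wt)$ is a probability density on $[0,t^*]$. Sender draws $t$ from it, announces $t$, and uses $\pi_t$. For $\epsilon\le t^*$, the adoption probability is at least
\[
\int_\epsilon^{t^*}\frac{d+1}{1-wt}\cdot\frac{1-wt}{d+1}\,dt=t^*-\epsilon .
\]
So the regret is at most $1-t^*$. The last inequality of the theorem holds because $(1-e^{-x})/x$ is decreasing and $w\le d+1$.

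For the lower bound, assume $d\ge1$. Let $h$ be a state incomparable to $v_1,\dots,v_d$, listed from the bottom up along a linear extension. For small $\delta>0$, give $v_i$ mass $\delta^i$, give every other state except $h$ mass $\delta^{d+1}$, and give $h$ the rest. Consider the following $d+1$ utilities.
\begin{itemize}
\item $u^0$ forbids $v_1,\dots,v_d$ and all states strictly below $h$. It equals $0$ elsewhere.
\item For $i\ge1$, $u^i$ forbids $v_1,\dots,v_{i-1}$ and all states strictly below $h$. It equals $-1$ at $h$ and $\delta^{-i}$ elsewhere.
\end{itemize}
Each forbidden set is downward closed, and remains so when $h$ is added. Thus each $u^i$ is monotonic. Also $\opt(u^i)\ge\mu_h$, as Sender can reveal $h$ if $i=0$ and pool $h$ with $v_i$ otherwise.

Let $C_i$ be the set of posteriors for which $i$ is the least index with $p(v_i)>0$, and let $C_0$ consist of the remaining posteriors. Every scheme gives some $C_i$ probability at most $g$. A posterior accepted under $u^0$ lies in $C_0$. For $i\ge1$, let $H$ be the set of allowed states other than $h$ and $v_i$. A posterior outside $C_i$ that is accepted under $u^i$ satisfies $\delta^{-i}p(H)\ge1-p(H)$, and so $p(H)\ge\delta^i/2$. As $\mu(H)\le n\delta^{i+1}$, Markov's inequality bounds the probability of such posteriors by $2n\delta$. The regret is therefore at least $\mu_h-g-2n\delta$, which tends to $1-g$ as $\delta\to0$.
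\end{proof}

\begin{corollary}
\label{cor:examples}
If $P$ consists of a chain of $n-1\ge1$ states and one state incomparable to all of them, then $1-\frac1n\le\reg(P)\le1-\frac1n+\frac1{n^2}$. If $P=[m]^k$ with the coordinatewise order and $k\ge2$, then $1-\reg(P)=(1+O(1/m))\,m^{-k}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:all} gives $g-wg^2/2\le1-\reg(P)\le g$. In the first case, $w=2$ and $d=n-1$. In the second, $w\le m^{k-1}$, and the state $(1,m,\dots,m)$ shows that $d\ge m^k-m^{k-1}-m$.
\end{proof}

For two attributes, the worst-case regret is thus $1-(1+o(1))/m^2$. The lower bound in \cite[Corollary~3.7]{BTXZ} is $1-O(1/\sqrt m)$.

\subsection{Sharp Asymptotics}

As $d$ grows, all other features of the partial order become almost irrelevant.

\begin{theorem}
\label{thm:sharp}
There is an absolute constant $d_0$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
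\item Every partial order with incomparability degree $d\ge d_0$ satisfies $\reg(P)\le\frac d{d+1}+d^{-d/40}$.
\item For every $d\ge3$, the disjoint union of two chains of $d$ states has incomparability degree $d$ and satisfies $\reg(P)\ge\frac d{d+1}+(10d)^{-2d-2}$.
\end{enumerate}
Consequently, $\displaystyle\sup_{P:\,d(P)=d}\reg(P)=\frac d{d+1}+d^{-\Theta(d)}$.
\end{theorem}

The full proof appears in Appendices~\ref{ap:upper} and~\ref{ap:excess}.

\begin{proof}[Proof idea of Theorem~\ref{thm:sharp}]
The states that need signals of their own are the \emph{loose} ones, which have tiny mass and are comparable to little mass. If there are noticeably fewer than $d$ of them, Sender serves the other states in overlapping groups and achieves regret $d/(d+1)$.

Otherwise, the loose states account for almost all incomparabilities of a typical state, so the rest of the order is essentially narrow. The loss in Theorem~\ref{thm:all} came from discarding the unsafe points. We now cut them into packets of geometrically growing size, and share each packet among the loose states. A packet that sticks out of the knapsack may spoil its signals, but the benchmark loses at least as much. Each packet uses a fraction of order $1/d$ of each loose state, so Sender can afford $\Theta(d)$ packets. Narrowness allows the ratio $d^{\Omega(1)}$ between consecutive packets, which gives the error $d^{-\Omega(d)}$. Part~(ii) shows that this budget can indeed run out.
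\end{proof}

\subsection{Multidimensional Monotonic Utilities}

Let $P$ be $[n_1]\times\dots\times[n_k]$ with the coordinatewise order. We consider two standard notions of positive correlation. A prior is \emph{associated}~\cite{EPW67} if any two monotonic functions have non-negative covariance. It is \emph{affiliated}~\cite{MW82} if $\mu(x)\mu(y)\le\mu(x\vee y)\mu(x\wedge y)$ for all $x,y$. Product priors are affiliated, and affiliated priors are associated by the FKG inequality~\cite{FKG71}. The next theorem proves, under both notions, the conjecture that follows \cite[Proposition~3.8]{BTXZ}.

\begin{theorem}
\label{thm:md}
For all $k$ and $n_1,\dots,n_k$:
\begin{enumerate}[label=(\roman*)]
\item If $\mu$ is affiliated, then $\reg(P,\mu)\le1-2^{-k}$.
\item If $\mu$ is associated, then $\reg(P,\mu)\le1-2^{-6k-1}$.
\item If $n_1=\dots=n_k=2$ and $\mu$ is uniform, then $\reg(P,\mu)\ge1-2^{-\Omega(k)}$.
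\end{enumerate}
\end{theorem}

The full proof appears in Appendix~\ref{ap:md}.

\begin{proof}[Proof idea of Theorem~\ref{thm:md}]
In (i) we use the scheme of~\cite{BTXZ}, which reveals whether all attributes are above their medians, and analyze it by the four functions theorem. In (ii), a box of mass $2^{-O(k)}$ takes the role of the median. In (iii), Adversary forbids a random set of exponentially small mass. The support of a posterior that is likely to avoid this set is covered by few small subcubes. Such a posterior almost always gives too little weight to a random set of very good states.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:future}

The worst-case value of partial ordinal knowledge is essentially determined by the state whose rank Sender knows least about. Three questions remain open. First, we have not optimized the large constant $d_0$, and for small $d\ge1$ our bounds determine $1-\reg(P)$ only within a factor of $e/(e-1)$. Second, our lower bounds on $\reg(P)$ use highly skewed priors, and we do not characterize $\reg(P,\mu)$ for a given prior. Third, the base of the exponential in Theorem~\ref{thm:md} is unknown, even for product priors.

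\appendix

\section{Proof of Theorem~\ref{thm:sharp}(i)}
\label{ap:upper}

Throughout this appendix $d$ is large, and all asymptotic estimates are uniform in $P$, $\mu$ and $u$. We may assume $\epsilon<g$. Put
\[
\theta:=d^{-1/4},\qquad c:=\theta/1600,\qquad r:=\lceil d^{2/5}\rceil^2 .
\]
Call a state $i$ \emph{loose} if
\[
\mu_i<cg,\qquad \mu(\down i)<2g,\qquad \mu(\up i)<g .
\]
The result follows from Lemmas~\ref{lem:few} and~\ref{lem:many}.

\begin{lemma}
\label{lem:few}
If there are at most $d-r$ loose states, then $\reg(P,\mu)\le1-g$.
\end{lemma}

\begin{proof}
We construct a scheme with adoption probability at least $g$ whenever $\epsilon<g$.

\medskip\noindent\emph{Step 1: Reduction to $O(d)$ states.}
Number the states $1,\dots,n$ along a linear extension. If $i<j$ are incomparable, then every state between them is incomparable to $i$ or to $j$. This gives the standard bound (cf.~\cite{TTF01}) that $j-i\ge2d$ implies $i\prec j$. Let $\alpha$ be the first state with $\mu(\{1,\dots,\alpha\})\ge2g$, and let $\beta$ be the last state with $\mu(\{\beta,\dots,n\})\ge2g$.

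Suppose that $\beta-\alpha\ge6d$, and take the lowest point $h$ of state $\alpha+4d$ as the pivot. Then $U$ contains $\beta,\dots,n$. All of $U\cup I$ lies above $1,\dots,\alpha$, and hence in $K$. Use the signals $\frac12\mu|_U$ and $\frac12\mu|_{U\cup I}$, each of mass at least $g$. If $u(h)\ge0$, the first is accepted. Otherwise $u<0$ on $L$, so $a(U\cup I)\ge a(K)\ge0$ and the second is accepted.

We may therefore assume $\beta-\alpha<6d$. Define the sets of states
\[
M:=\{i:\alpha-2d<i<\beta+2d\},\qquad T:=\{i:i\ge\beta+2d\},
\]
so that $|M|<10d$. It suffices to treat utilities with $\mu(u^+)>0$. Indeed, for $\delta>0$ the utility $u+\delta$ has this property and no larger $\epsilon$, and $\val(\pi,u+\delta)\to\val(\pi,u)$ as $\delta\downarrow0$. Scale $u$ so that $\mu(u^+)=1$. Then $\int_Ku^-\,d\mu\le1$.

The states $\alpha,\dots,\beta$ have mass at least $1-4g$, of which at least $1-5g$ is in $K$. They lie below all of $T$ and above all states $i\le\alpha-2d$. Hence $u^-\le1/(1-5g)$ on the former set and $u^+\le1/(1-4g)$ on the latter. Both sets have mass below $2g$, so
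\begin{equation}
\label{eq:sources}
a(T)+\sum_{i\in M}a_i^+\ge1-O(g)\ge\tfrac34 .
\end{equation}

\medskip\noindent\emph{Step 2: The scheme.}
For a measure $\nu$ and $\sigma>0$, let $\mathcal C(\nu,\sigma)$ be the family of signals $\mu_j\nu+\sigma\mu|_j$, $j\in\Omega$. Their sum is $\nu+\sigma\mu$, and the $j$-th is accepted if $u(j)\ge-\nu(u)/\sigma$. By Markov's inequality on $K$, we have $\mu(\{u<-x\})\le g+1/x$ for $x>0$. So if $\nu(u)>0$, the accepted signals of the family have mass at least
\begin{equation}
\label{eq:class}
\sigma\bigl(1-g-\sigma/\nu(u)\bigr).
\end{equation}

Call $i\in M$ \emph{stable} if $\mu_i\ge cg$ or $\mu(\down i)\ge2g$. Choose a prime $q$ with $\sqrt{10d}\le q=O(\sqrt d)$, and place the stable states at distinct elements of the plane $\mathbb F_q^2$. Fix $b:=\lceil7/c\rceil\le q$ directions. Each line in one of these directions defines a \emph{group}, consisting of the stable states on it. There are $bq=O(d^{3/4})$ groups. Every stable state lies in $b$ groups, any two of which share no other state.

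Put $\sigma^*:=g(1+\frac12d^{-1/5})$. Sender uses the following families:
\begin{itemize}
\item a \emph{small} family $\mathcal C\bigl(\theta\mu|_i,\theta/(200d)\bigr)$ for each $i\in M$;
\item \emph{large} families $\mathcal C(\nu,\sigma^*)$ for $\nu=\theta\mu|_T$, for $\nu=\theta\mu|_i$ with $i\in M$ loose, and for $\nu=(\theta/b)\mu|_\Gamma$ with $\Gamma$ a group.
\end{itemize}
The sum of all these signals is at most $\mu$ times
\[
2\theta+\theta/20+\bigl(d-r+O(d^{3/4})\bigr)\sigma^*\le1-\tfrac12d^{-1/5}+O(d^{-1/4})\le1,
\]
so the scheme is feasible.

\medskip\noindent\emph{Step 3: The adoption probability.}
If a large family has $\nu(u)=\Omega(\theta^3)$, then \eqref{eq:class} gives adoption probability at least $\sigma^*(1-O(d^{-1/4}))\ge g$. In particular, we are done if $a(T)\ge1/4$. Otherwise, by \eqref{eq:sources} and $|M|<10d$, the values $a_i\ge1/(40d)$ with $i\in M$ sum to more than $1/4$. By \eqref{eq:class}, the small family of each such state contributes at least $\theta/(400d)$. If all these values are below $c$, there are more than $400/\theta$ of them, and they contribute at least $1/d>g$ in total.

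It remains to treat the case in which some $i\in M$ has $a_i\ge c$. If $i$ is not stable, then $u(i)>1/g$, and $\mu(u^+)=1$ forces $\mu(\up i)<g$. So $i$ is loose, and its large family has $\nu(u)\ge\theta c$.

Suppose that $i$ is stable. Call a stable state \emph{damaged} if more than half of it lies outside $K$. The state $i$ is not damaged, as $u(i)>0$. Neither is any $j$ with $\mu(\down j)\ge2g$, as its midpoint has mass at least $g$ below it. Each damaged state therefore has mass above $cg/2$ outside $K$, so there are at most $2/c$ of them. The undamaged stable states satisfy $\sum_j a_j^-\le2$. Among the $b\ge7/c$ groups through $i$, at most $2/c$ contain a damaged state, and at most $4/c$ others have $\sum_{j\in\Gamma}a_j^->c/2$. Some group thus has $a(\Gamma)\ge c/2$, and its large family has $\nu(u)\ge\theta c/(2b)=\Omega(\theta^3)$.
\end{proof}

\begin{lemma}
\label{lem:many}
If there are at least $d-r$ loose states, then $\reg(P,\mu)\le1-g+d^{-d/40}$.
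\end{lemma}

\begin{proof}
Fix a set $\Lambda$ of exactly $d-r$ loose states, and note that $\mu(\Lambda)\le c$. Put
\[
N:=\lfloor d/4\rfloor,\qquad \rho:=d^{1/10},\qquad \xi:=g\rho^{-N}\le d^{-d/40}.
\]
We construct a scheme with adoption probability at least $g-\xi-\epsilon$.

\medskip\noindent\emph{Step 1: The pivot.}
Each loose state is comparable to mass at most $3g$. Hence the states comparable to at least $r$ members of $\Lambda$ have total mass at most $3gd/r=o(1)$. Remove them and $\Lambda$. Every remaining state is incomparable to more than $d-2r$ members of $\Lambda$, and so to fewer than $2r$ other states. The remaining states thus have width at most $2r$ and mass $1-o(1)$. By Dilworth's theorem they contain a chain of mass at least $1/(3r)\ge3g$.

Take the point at position $2g$ on this chain as the pivot in $P$. We use the notation of Lemma~\ref{lem:pivot} with $\gamma=g$. The pivot has mass at least $2g$ below it and at least $g$ above it, so no member of $\Lambda$ is comparable to it. Thus $\Lambda$ consists of light states of $I$, and $|I\setminus\Lambda|\le r$.

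\medskip\noindent\emph{Step 2: Packets, waste and filler.}
Let $J$ consist of the $r$ states of $\Lambda$ with the largest values of $\mu(\down i)$. Put
\[
A:=\Lambda\setminus J,\qquad \eta:=\min_{i\in J}\mu(\down i)<2g,\qquad s:=\eta/4 .
\]
Then $|A|=d-2r$, and $\mu_i\le\mu(\down i)\le\eta$ for $i\in A$. Let $X$ be the set of points of $L$ that lie below at least $r$ members of $A$, so that $\mu(X)\le d\eta/r$. No point of $L$ lies above a member of $A$. A state meeting $L\setminus X$ is therefore incomparable to more than $d-3r$ members of $A$. As in Step~1, we can partition $L\setminus X$ into at most $3r$ chains. Positions now refer to these chains.

Put $t_m:=(\xi+\eta/\sqrt d)\rho^m$ for $0\le m\le N$, so that $t_0<g\le t_N$. For $m\in[N]$, the \emph{packet} $Q_m$ consists of the points with position in $[t_{m-1},t_m)\cap[0,g)$. The \emph{waste} consists of $X$ and the points with position below $t_0$. Its mass is at most
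\begin{equation}
\label{eq:waste}
d\eta/r+3rt_0=O(d^{3/10})\,\eta+3r\xi .
\end{equation}
Let $S$ consist of the points with position at least $g$, together with $i\setminus B_i$ for every heavy state $i$. Then $S\subseteq K\cap V$ and $U\subseteq K$. The filler $F:=\mu|_U-\nu_0+\mu|_S$ satisfies
\[
|F|\ge1-g-\mu(\Lambda)-rg-\mu(X)-3rg\ge\tfrac12 .
\]

\medskip\noindent\emph{Step 3: The scheme.}
To \emph{pad} a measure to mass $x$ is to add the multiple of $F$ that makes its mass $x$. Sender uses the following signals.
\begin{enumerate}[label=(\alph*)]
\item The signal $\nu_0$ and, for each $i\in I\setminus\Lambda$, the measure $\mu|_{B_i}$ padded to mass $g$.
\item Arrange $J$ in a $\sqrt r\times\sqrt r$ array. Each row or column $\Gamma$ has a \emph{shared} signal of mass $s$, obtained from $\frac13\mu|_\Gamma$ by padding or by scaling down. Each $i\in J$ has a \emph{main} signal: what remains of $\mu|_i$, which is at least a third of it, padded to mass $g-s$.
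\item Each $i\in A$ has $N$ \emph{packet} signals $\frac1{3N}\mu|_i+\frac1{|A|}\mu|_{Q_m}$, $m\in[N]$. It has a \emph{small} signal, which is $\frac13\mu|_i$ padded to mass $g/100$. It also has a \emph{main} signal, which is $\frac13\mu|_i$ padded so that these $N+2$ signals have total mass $g-\xi$.
\end{enumerate}
Loose states have mass $o(g)$, and the packet signals of one state have total mass at most $\mu_i/3+3rg/|A|=o(g)$. So all signals are well defined, and every main signal has mass in $[g/2,g]$.

The total mass of the signals is at most
\[
(d+1)g-rs+2\sqrt r\,s-|A|\xi=1-\tfrac14(r-2\sqrt r)\,\eta-(d-2r)\xi .
\]
Since $r\sim d^{4/5}$, this mass and the waste \eqref{eq:waste} add up to at most $1$. Before padding, the signals use exactly the part of $\mu$ outside the filler and the waste. The padding therefore needs mass at most $|F|$, and the scheme is feasible.

\medskip\noindent\emph{Step 4: One state dominates.}
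Suppose that the adoption probability is below $g$, as otherwise we are done. Then all signals in (a) are rejected, and Lemma~\ref{lem:pivot} applies. Scale $u$ so that $\Sigma=1$. Since $F(u)\ge-1$ and $|F|\ge1/2$, padding a measure $\nu$ to mass $x$ lowers $\nu(u)$ by at most $2x$. This has three consequences.
\begin{itemize}
\item Every light $i\in I\setminus\Lambda$ has $a_i<2g$.
\item The main signal of $i\in\Lambda$ is accepted if $a_i\ge6g$. So at most one $i\in\Lambda$ has $a_i\ge6g$.
\item The small signal of $i\in A$ is accepted if $a_i\ge0.06g$. So fewer than $100$ states of $A$ have $a_i\ge0.06g$.
\end{itemize}
All terms of $\Sigma$ except the largest therefore sum to at most $6g(2r+100)+0.06gd<0.1$. Hence some $i\in\Lambda$ has $a_i>0.9$.

Suppose first that $i\in A$. Its main and small signals are accepted. If $t_{m-1}\ge\epsilon$, then $Q_m\subseteq K\cap V$, so $a(Q_m)\ge-1$ by Lemma~\ref{lem:pivot}. The $m$-th packet signal of $i$ is then accepted, because $0.9/(3N)\ge1/|A|$. For every $m$, that signal has mass at most
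\[
\frac{\eta}{3N}+\frac{3rt_m}{|A|}\le\Bigl(\frac{\sqrt d}{3N}+\frac{3r\rho}{|A|}\Bigr)t_{m-1}\le\frac{t_{m-1}}2 .
\]
As $\rho\ge2$, the packet signals of $i$ with $t_{m-1}<\epsilon$ have total mass at most $\epsilon$. The adoption probability is thus at least $g-\xi-\epsilon$.

Suppose now that $i\in J$. Its main signal gives $g-s$, which suffices if $\epsilon\ge s$. Let $\epsilon<s=\eta/4$. Every $j\in J$ has $\mu(\down j)\ge\eta$, so its top three quarters lie in $K$. Lemma~\ref{lem:pivot} gives $\sum_{j\in J}a_j^-\le4/3$. The row or the column through $i$ therefore has $a(\Gamma)\ge0.9-2/3>0.2$. Its shared signal is accepted, since $0.2/3\ge2s$. This raises the adoption probability to $g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}(ii)}
\label{ap:excess}

\begin{proof}
Let the chains be $\ell_1\prec\dots\prec\ell_d$ and $v_1\prec\dots\prec v_d$, and put $\kappa:=(10d)^{-2}$. Give $v_i$ mass $\delta^i$, give $\ell_j$ mass $m_j:=\kappa^{d-j}$ for $j<d$, and give $\ell_d$ the remaining mass $m_d$. Here $d$ is fixed, and $o(1)$ refers to $\delta\to0$, uniformly over schemes. Take $\delta$ small, and suppose that $\pi$ has regret at most $1-g+\kappa^{d+1}$.

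For a posterior $p\sim\pi$, define
\[
x_j:=p(\ell_j)/m_j,\qquad Y:=\sum_{i=1}^d\delta^{-i}p(v_i).
\]
Since $p$ has mean $\mu$, we have $\E[x_j]=1$ and $\E[Y]=d$. Let $G$ be the event that $p$ vanishes on $\ell_1,\dots,\ell_{d-1}$. We derive contradictory bounds on $\E[Y\one_G]$.

\medskip\noindent\emph{The utilities.}
For $0\le i\le d$ and $1\le j\le d$, let $u^{ij}$ forbid $\ell_1,\dots,\ell_{j-1}$, and define it on the other states as follows.
\begin{itemize}
\item If $i\ge1$, it forbids $v_1,\dots,v_{i-1}$ and equals $(1+\kappa)\delta^{-i}$ on $v_i,\dots,v_d$. It equals $-1/m_j$ at $\ell_j$ and $-\kappa$ above $\ell_j$.
\item If $i=0$, it forbids $v_1,\dots,v_d$. For $j<d$, it equals $-1/m_j$ at $\ell_j$ and $2$ above $\ell_j$. For $j=d$, it equals $0$ at $\ell_d$.
\end{itemize}
These utilities are monotonic, and pooling all allowed states leads to adoption. Hence
\[
\opt(u^{ij})\ge1-\frac{\kappa^{d-j+1}}{1-\kappa}-o(1).
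\]
Partition the posteriors into $C_0,\dots,C_d$ as in the proof of Theorem~\ref{thm:all}. Let $A_{ij}$ be the set of posteriors in $C_i$ that are accepted under $u^{ij}$. For $i=0$, no other posterior is accepted. For $i\ge1$, an accepted posterior outside $C_i$ gives probability at least $\kappa\delta^i/2$ to $\{v_{i+1},\dots,v_d\}$. By Markov's inequality, such posteriors have probability $o(1)$. The regret bound therefore implies
\begin{equation}
\label{eq:accept}
\pi(A_{ij})\ge g-2\kappa^{d-j+1}.
\end{equation}
For fixed $j$ these $d+1$ sets are disjoint. Their union $A_j$ thus satisfies $\pi(A_j^c)\le2(d+1)\kappa^{d-j+1}$.

\medskip\noindent\emph{The upper bound.}
Fix $j<d$, and let $E_j$ be the event that $\ell_j$ is the lowest state of its chain in $\supp(p)$. We split $\E[x_j]=1$ into three parts.
\begin{itemize}
\item The set $A_j^c$ contributes at most $\pi(A_j^c)/m_j\le2(d+1)\kappa$.
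\item On $A_{0j}$ we have $x_j\le2$, and on $A_d$ we have $x_j=0$. So $A_{0j}$ contributes at most $2\pi(A_d^c)\le4(d+1)\kappa$.
\item On $A_{ij}$ with $i\ge1$, acceptance gives $x_j\le(1+\kappa)Y\one_{E_j}$.
\end{itemize}
It follows that $\E[Y\one_{E_j}]\ge1-7(d+1)\kappa$. The events $E_1,\dots,E_{d-1},G$ are disjoint, so
\begin{equation}
\label{eq:budget}
\E[Y\one_G]\le d-(d-1)\bigl(1-7(d+1)\kappa\bigr)\le1.07 .
\end{equation}

\medskip\noindent\emph{The lower bound.}
Let $A':=\bigcup_{i\ge1}A_{id}\subseteq G$. By \eqref{eq:accept}, $\pi(A')\ge d(g-2\kappa)$. On $A'$ we have $(1+\kappa)Y\ge p(\ell_d)$.

Consider one more monotonic utility, which forbids $\ell_1,\dots,\ell_{d-1}$, equals $-1$ at $\ell_d$, and equals $\delta^{-i}/d$ at $v_i$. Pooling the allowed states shows that its optimum is at least $m_d$. So its acceptance set $A''\subseteq G$ has $\pi(A'')\ge g-2\kappa$. On $A''$ we have $Y\ge d\,p(\ell_d)$. Together,
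\[
(1+\kappa)Y\one_G\ge p(\ell_d)\bigl(\one_{A'}+(d-1)\one_{A''}\bigr).
\]
Moreover, $\E[(1-p(\ell_d))\one_G]\le\sum_i\delta^i=o(1)$. For $d\ge3$ we obtain
\[
(1+\kappa)\E[Y\one_G]\ge(2d-1)(g-2\kappa)-o(1)\ge\tfrac54-4d\kappa-o(1)>1.2 .
\]
This contradicts \eqref{eq:budget}. Hence $\reg(P)\ge1-g+\kappa^{d+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:md}}
\label{ap:md}

In this appendix we view the knapsack as a measure $K\le\mu$ with $|K|=1-\epsilon$ and $K(u)\ge0$.

\begin{proof}[Proof of (i)]
Split the median level of each attribute into two consecutive levels if necessary, using independent coins. We obtain levels $t_j$ with $\Pr[x_j\ge t_j]=1/2$. The splitting preserves affiliation, since it multiplies the probabilities by a product of functions of single coordinates. Put $O:=\up t$ and $O':=\{x:x_j<t_j\text{ for all }j\}$. By association, both sets have mass at least $2^{-k}$.

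Sender reveals whether $x\in O$. If $a(O)\ge0$, the regret is at most $1-2^{-k}$. Otherwise $u(t)<0$, and we scale $u$ so that $u(t)=-1$. The function $f:=(1+u)^+$ is monotonic, vanishes on $\down t$, and equals $1+u$ on $O$. Hence $\mu(f\one_O)<\mu(O)$.

The four functions theorem~\cite{AD78} states that if non-negative functions on a finite distributive lattice satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ for all $x,y$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. We apply it to the pointwise products
\[
f_1=f\cdot\mu,\qquad f_2=\one_O\cdot\mu,\qquad f_3=f\cdot\one_O\cdot\mu,\qquad f_4=(1-\one_{O'})\cdot\mu .
\]
To check the hypothesis, let $f(x)>0$ and $y\in O$. Then $x_j>t_j$ for some $j$, so $x\wedge y\notin O'$. Also $x\vee y\in O$ and $f(x\vee y)\ge f(x)$. Affiliation now gives the required inequality. We conclude that
\[
\opt(u)=|K|\le K(1+u)\le\mu(f)\le\frac{\mu(f\one_O)}{\mu(O)}\bigl(1-\mu(O')\bigr)\le1-2^{-k}. \qedhere
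\]
\end{proof}

\begin{proof}[Proof of (ii)]
Let $F_j$ be the distribution function of attribute $\omega_j$. Replace this attribute by $x_j:=(1-\zeta_j)F_j(\omega_j-1)+\zeta_jF_j(\omega_j)$, where the $\zeta_j$ are independent and uniform on $(0,1)$. Association is preserved by adjoining independent variables and by applying non-decreasing functions~\cite{EPW67}. We may thus treat $\mu$ as an associated measure on $(0,1)^k$ with uniform marginals, and $u$ as a bounded monotonic function of $x$.

Partition $(0,1)$ into the intervals $[2^{-m-1},2^{-m}]$, $m\ge1$, and their mirror images. Each is at distance at least its length from both $0$ and $1$. The partition has entropy $\sum_{m\ge1}2^{-m}(m+1)=3$ bits. Let $R$ be the box of the product partition that contains $x\sim\mu$. Then $\E\log_2(1/\vol(R))=3k$, and $\E\log_2(1/\mu(R))\le3k$ by subadditivity of entropy. So some box $R$, with lowest corner $y$ and highest corner $z$, has $\mu(R)\vol(R)\ge\beta:=2^{-6k}$. Association gives $\mu(\down y)\ge\prod_jy_j\ge\vol(R)$, and likewise $\mu(\up z)\ge\vol(R)$. Thus $R$, $\down y$ and $\up z$ all have mass at least $\beta$.

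Sender uses the signals $\frac12\mu|_{\up z}$ and $\frac12\mu|_{\up y\setminus R}$, each of mass at least $\beta/2$. It suffices to show that one of them is accepted when $\epsilon\le\beta/2$. This is clear if $u(z)\ge0$, so assume $u(y)\le u(z)<0$. For $t\in\{y,z\}$, the function $u_t:=\max\{u,u(t)\}$ is monotonic and equals $u$ on $\up t$. Association and $K(u)\ge0$ give, respectively,
\[
a(\up t)\ge\mu(\up t)\,\mu(u_t),\qquad \mu(u_t)\ge K(u_t-u)-\epsilon|u(t)| .
\]
If $|u(y)|\ge2|u(z)|$, then $u_z-u\ge|u(z)|$ on $\down y$. Hence $\mu(u_z)\ge(\beta-2\epsilon)|u(z)|\ge0$, and the first signal is accepted. Otherwise, $a(\up y\setminus R)\ge-\epsilon|u(y)|+\beta|u(z)|\ge0$, and the second is accepted.
\end{proof}

\begin{proof}[Proof of (iii)]
Identify a state with the set $Z\subseteq[k]$ of its low attributes, so that smaller sets are better. Let $\tau:=\lfloor\alpha k\rfloor$, where $\alpha>0$ is a small absolute constant and $k$ is large.

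\medskip\noindent\emph{Adversary's strategy.}
Adversary draws $N:=\lceil(10/7)^\tau\rceil$ independent uniform tuples from $[k]^\tau$, and forbids every $Z$ that contains all entries of one of them. Independently, she draws a uniform set $Y\subseteq[k]$. On the allowed states she sets $u=f_Y-1$, where
\[
f_Y(Z):=2^{|Y|}\,\one_{Z\cap Y=\emptyset}.
\]
This utility is monotonic. The measure $f_Y\cdot\mu$ is the law of $Z\setminus Y$ for $Z\sim\mu$, so it gives the allowed states at least as much mass as $\mu$ does. Pooling these states thus leads to adoption, and
\[
\E[\opt(u)]\ge1-\mu(\{|Z|>0.6k\})-N\cdot0.6^\tau=1-2^{-\Omega(k)} .
\]
Put $W(Z):=\E_Y[f_Y(Z)]$, and note that $\mu(W)=1$. We show that every fixed posterior $p$ is accepted with probability at most $2^{-\Omega(k)}(1+p(W))$. Averaging over $p\sim\pi$ then gives $\E[\val(\pi,u)]\le2^{-\Omega(k)}$ for every scheme $\pi$, which proves the claim.

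\medskip\noindent\emph{Containers.}
Call a tuple \emph{covered} if some $Z\in\supp(p)$ contains all its entries. For a sequence $s$ of length at most $\tau$, let $\phi(s)$ be the probability that a uniform completion of $s$ to length $\tau$ is covered. If $\phi(\emptyset)\ge0.8^\tau$, then $p$ avoids the forbidden states with probability at most $\exp(-(8/7)^\tau)$, and we are done. Assume $\phi(\emptyset)<0.8^\tau$.

For $s$ of length less than $\tau$, define the \emph{container} $C(s):=\{j\in[k]:\phi(s,j)>\phi(s)/0.8\}$. Since $\phi(s)$ is the average of $\phi(s,j)$ over $j$, we have $|C(s)|\le0.8k$. Every $Z\in\supp(p)$ lies in a container. Otherwise we could start from the empty sequence and append an element of $Z\setminus C(s)$ at each of $\tau$ steps, obtaining a covered tuple with $\phi\le0.8^{-\tau}\phi(\emptyset)<1$. A container depends only on the length of $s$ and the set of its entries. So there are at most $\tau\sum_{m\le\tau}\binom km\le e^{k/720}$ containers, provided that $\alpha$ is small enough.

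\medskip\noindent\emph{The acceptance probability.}
Let $\mathcal E$ be the event that $|Y\setminus C|\le\frac7{12}(k-|C|)$ for every container $C$. By Hoeffding's inequality, each of these conditions fails with probability at most $e^{-k/360}$. Hence $\Pr[\mathcal E^c]\le e^{-k/720}$.

Fix $Z\in\supp(p)$ and a container $C\supseteq Z$. Reweight the law of $Y$ by $f_Y(Z)/W(Z)$. Under the new law, the elements outside $C$ belong to $Y$ independently with probability $2/3$. Hoeffding's inequality now gives $\E_Y[f_Y(Z)\one_{\mathcal E}]\le e^{-k/360}W(Z)$. Acceptance of $p$ requires $p(f_Y)\ge1$, so its probability is at most
\[
\Pr[\mathcal E^c]+\E_Y[p(f_Y)\one_{\mathcal E}]\le e^{-k/720}+e^{-k/360}p(W). \qedhere
\]
\end{proof}

\end{document}
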